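\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{defi}[lem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\begin{document}

\title[Mabuchi distances without a priori estimates]
{Mabuchi distances on singular varieties without a priori estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Di Nezza and Guedj on the $L^p$ geometry
of the space of K\"ahler potentials of a compact normal K\"ahler space. The distance
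between two potentials is computed from the Monge-Amp\`ere energy of their rooftop
envelopes, and almost minimizing smooth paths are written down explicitly.
No regularity theory for geodesics or envelopes is needed. The theorems of Chen and
Darvas on manifolds are proved along the way.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, and let
$\HH_\omega$ be the set of smooth functions $u$ with $\omega_u:=\omega+dd^cu>0$.
Put $V=\int_X\omega^n$ and $\MA(u)=V^{-1}\omega_u^n$. For $p\ge1$, a smooth path
$\gamma$ in $\HH_\omega$ has length
\[
\ell_p(\gamma)=\int_0^1|\dot\gamma_t|_p\,dt,\qquad
|\dot\gamma_t|_p^p=\int_X|\dot\gamma_t|^p\,\MA(\gamma_t),
\]
and $d_p(u,v)$ is the infimum of the lengths of the paths from $u$ to $v$. The case
$p=2$ goes back to Mabuchi \cite{Mab87}. Chen \cite{Chen00} proved that $d_2$ is a
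distance, by establishing second order estimates for the geodesic equation. Building
on these estimates, Darvas \cite{Dar15,Dar17a} treated every $p$ and identified the
metric completion.

Di Nezza and Guedj \cite{DNG18} carried this theory over to a compact normal K\"ahler
space $(Y,\omega_Y)$. On a resolution $\pi:X\to Y$, the form $\omega=\pi^*\omega_Y$ is
only semi-positive and big, that is, $\omega\ge0$ and $V>0$. For any such non-K\"ahler
form, we let $\HH_\omega$ be the set of smooth $u$ with $\omega_u>0$ almost everywhere.
It contains the potentials considered in \cite{DNG18}, in particular the pull-back of
the space $\HH_{\omega_Y}$ of K\"ahler potentials of $Y$. One fixes a K\"ahler form
$\omega_X$, sets $\omega_\e=\omega+\e\omega_X$, and defines
\[
d_p(u,v)=\liminf_{\e\to0}d_{p,\e}(u,v),
\]
where $d_{p,\e}$ is the path length distance of $\HH_{\omega_\e}$. The purpose of this
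note is to give a simpler proof of the main theorem of \cite{DNG18}:

\begin{thmA}
Let $\omega$ be semi-positive and big, and let $p\ge1$.
\begin{itemize}
\item The $\liminf$ above is a limit and does not depend on $\omega_X$. It is a
distance on $\HH_\omega$, hence on $\HH_{\omega_Y}$ when $\omega=\pi^*\omega_Y$.
\item If $(u_t)$ is the Mabuchi geodesic joining $u_0,u_1\in\HH_\omega$, then
\[
d_p(u_0,u_1)^p=\int_X|\dot u_0|^p\,\MA(u_0)=\int_X|\dot u_1|^p\,\MA(u_1).
\]
\end{itemize}
\end{thmA}

The same method gives their description of the completion. On the finite energy class
$\E^p(X,\omega)$, whose definition is recalled in Section \ref{sec:complete}, set
\[
I_p(u,v)^p=\frac12\int_X|u-v|^p\,\big(\MA(u)+\MA(v)\big).
\]

\begin{thmB}
The distance $d_p$ extends to $\E^p(X,\omega)$ and makes it a complete geodesic metric
space, with
\[
2^{-1/p}\,d_p\le I_p\le3\cdot2^{n/p}\,d_p .
\]
If $Y$ is a normal projective variety, $\omega_Y$ is a Hodge form and
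$\omega=\pi^*\omega_Y$, then $\E^p(X,\omega)=\pi^*\E^p(Y,\omega_Y)$ is the metric
completion of $(\HH_{\omega_Y},d_p)$.
\end{thmB}

We have nothing to add to the application of these results to K\"ahler-Einstein
metrics \cite[Theorem C]{DNG18}.

\smallskip

In \cite{DNG18}, Theorem A is deduced from its K\"ahler case \cite{Dar15}, so the
difficulty lies in Chen's estimates. The proof of Theorem B also uses Berman's
Laplacian bound for envelopes \cite{Ber19}. To our knowledge, all later treatments of
the path length distance, and of $d_p$ for $p>1$, depend on such estimates as well; see
\cite{Dar19,DNL20,Gup25} and the survey \cite{Dar26}. Here we solve no
Monge-Amp\`ere equation and quote no result about $d_p$. Theorem A is derived from
Bedford-Taylor theory, Kiselman's minimum principle, and the regularization of
$\omega$-psh functions. Theorem B needs, in addition, the basic properties of finite
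energy classes and, for its last sentence, the approximation theorem of \cite{CGZ13}.

The idea is to study the distribution of the velocity along a path, rather than its
$L^p$ norm. Let $E$ be the Monge-Amp\`ere energy, and let $P(u,v)$ be the largest
$\omega$-psh function below $u$ and $v$. The function $\tau\mapsto E(P(u+\tau,v))$ is
concave, and its second derivative is the opposite of a probability measure
$\nu_{u,v}$ on $\R$. In a K\"ahler class, the velocity distribution of every smooth
path from $u$ to $v$ dominates $\nu_{u,v}$ in the convex order. An explicit path, the
logarithm of a finite sum of exponentials, nearly achieves equality. Therefore
\[
d_p(u,v)^p=\int_\R|\lambda|^p\,d\nu_{u,v}(\lambda).
\]
The right-hand side involves only energies of bounded functions, so nothing is lost
when the class degenerates or the potentials cease to be smooth.

Several ingredients have earlier sources. For $p=1$ the last formula is Darvas's
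identity $d_1=E(u)+E(v)-2E(P(u,v))$ \cite{Dar15}. It serves as a definition in
\cite{Dar17b} and \cite{DDL18b}, and the latter paper differentiates the energy of
rooftop envelopes much as we do in Lemma \ref{lem:paths}(i). The velocity distribution
of a geodesic was introduced by Berndtsson \cite{Bern09}, and its minimizing property
for convex Lagrangians is Lempert's principle of least action \cite{Lem20}. For line
bundles, Chen and Maclean \cite{CM15} obtained a spectral measure from the energies of
truncated metrics, and our definition of $\nu_{u,v}$ is the same device. The Legendre
duality between geodesics and envelopes is due to Ross and Witt Nystr\"om \cite{RWN14}
and to Darvas and Rubinstein \cite{DR16}; it was applied to distances in
\cite{Dar17a,Dar15}. Our explicit path is modelled on the construction of \cite{RWN14}
and on Bergman geodesics \cite{PS06}. Lemma \ref{lem:contact} is a case of a theorem of
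Di Nezza and Trapani \cite{DNT21}; their proof uses the regularity of envelopes, so we
give a direct one. What we believe to be new is the proof of Theorem \ref{thm:kahler},
and the tail estimate \eqref{eq:weak} by which $d_p$ is compared with $I_p$.

\smallskip

The measure $\nu_{u,v}$ is introduced in {\it Section \ref{sec:space}}, and
{\it Theorem A} is proved in {\it Section \ref{sec:length}}. {\it Section
\ref{sec:compare}} compares $d_p$ with $I_p$, and {\it Section \ref{sec:complete}}
contains the proof of {\it Theorem B}.

\section{The space of bounded potentials}\label{sec:space}

From now on $\omega$ is a smooth closed semi-positive and big $(1,1)$-form on the
compact connected K\"ahler manifold $X$, and $\B_\omega=\PSH(X,\omega)\cap L^\infty(X)$.
Everything in this section applies equally to the forms $\omega_\e$. We abbreviate
$\mu(\{f<g\})$ to $\mu(f<g)$.

\subsection{Pluripotential tools}

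For $u\in\B_\omega$, the Bedford-Taylor measure $\MA(u)$ is a probability measure which
does not charge pluripolar sets. The energy of $u$ is
\[
E(u)=\frac1{(n+1)V}\sum_{j=0}^n\int_Xu\,\omega_u^j\wedge\omega^{n-j}.
\]
If $h$ is bounded and upper semi-continuous, $P(h)\in\B_\omega$ denotes the largest
$\omega$-psh function below $h$, and $P(u,v)=P(\min(u,v))$. We use the following
standard facts, in which $u,v,w\in\B_\omega$. General references are
\cite{BT82,BEGZ10,GZ17}.

\smallskip\noindent
{\bf (P1)} One has $\one_{\{u>v\}}\MA(\max(u,v))=\one_{\{u>v\}}\MA(u)$, and the
comparison principle $\MA(v)(u<v)\le\MA(u)(u<v)$. Applying the first property to
$\max(w,u-\delta)$ and letting $\delta\to0$ gives
\[
w\le u\ \Longrightarrow\ \one_{\{w=u\}}\MA(w)\le\MA(u).
\]
By multilinearity, $\MA(u)\le2^n\MA(\frac{u+v}2)$.

\smallskip\noindent
{\bf (P2)} The energy is increasing and concave, $E(u+c)=E(u)+c$ for $c\in\R$, and
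\[
\int_X(v-u)\,\MA(v)\le E(v)-E(u)\le\int_X(v-u)\,\MA(u).
\]
Along a smooth path, $\frac d{dt}E(\gamma_t)=\int_X\dot\gamma_t\,\MA(\gamma_t)$.

\smallskip\noindent
{\bf (P3)} Mixed Monge-Amp\`ere measures of bounded psh functions, and their products
with a bounded psh function, are weakly continuous along decreasing sequences. In
particular, if $\e_j\downarrow0$ and $u_j\in\B_{\omega_{\e_j}}$ decreases to
$u\in\B_\omega$, then $E_{\omega_{\e_j}}(u_j)\to E_\omega(u)$.

\smallskip\noindent
{\bf (P4)} The measure $\MA(P(u,v))$ is carried by $\{P(u,v)=\min(u,v)\}$. Indeed, let
$h_j$ be continuous functions decreasing to $h=\min(u,v)=u+v-\max(u,v)$. By balayage,
$\MA(P(h_j))$ is carried by $\{P(h_j)=h_j\}$, so $\int_X(h-P(h_j))\,\MA(P(h_j))\le0$.
Since $P(h_j)\downarrow P(h)$, this inequality passes to the limit by (P3).

\smallskip\noindent
{\bf (P5)} If $\omega$ is K\"ahler, every $u\in\B_\omega$ is the limit of a decreasing
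sequence in $\HH_\omega$ \cite{Dem92,BK07}. For general $\omega$, a diagonal argument
with Dini's lemma then yields $u_j\in\HH_{\omega_{1/j}}$ decreasing to $u$.

\subsection{Geodesics and envelopes}

A path $(\gamma_t)$ is a {\it subgeodesic} if $(x,z)\mapsto\gamma_{\Re z}(x)$ is
$\omega$-psh on $X\times\{0<\Re z<1\}$. Subgeodesics are convex in $t$. By Kiselman's
minimum principle \cite{Kis78}, the infimum of a bounded subgeodesic over an interval
of values of $t$ is $\omega$-psh.

The {\it Mabuchi geodesic} $(u_t)$ joining $u,v\in\B_\omega$ is the largest subgeodesic
whose limits at $t=0$ and $t=1$ are at most $u$ and $v$. It satisfies $u_0=u$, $u_1=v$
and $|u_t-u_s|\le|t-s|\,\|u-v\|_\infty$ \cite{Bern15}. By the gluing lemma for psh
functions, its restriction to a subinterval is again a Mabuchi geodesic, after affine
reparametrization. We write $\dot u_0,\dot u_1$ for its one-sided derivatives.

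For $\tau\in\R$, set
\[
z_\tau=P(u+\tau,v).
\]
Then $z_\tau=\inf_t\,[u_t+(1-t)\tau]$. Indeed, the infimum is $\omega$-psh and lies
below $u+\tau$ and $v$, while the subgeodesic $z_\tau-(1-t)\tau$ lies below $u_t$.
Convexity in $t$ now gives
\begin{equation}\label{eq:level}
\{\dot u_0\ge\tau\}=\{z_\tau=u+\tau\}.
\end{equation}

\subsection{The spectral measure}

Fix $u,v\in\B_\omega$ and put $A=\|u-v\|_\infty$. The map $\tau\mapsto z_\tau$ is
increasing, concave and $1$-Lipschitz, with $z_\tau=u+\tau$ for $\tau\le-A$ and
$z_\tau=v$ for $\tau\ge A$. So $\tau\mapsto E(z_\tau)$ is concave, and its slope falls
from $1$ to $0$ on $[-A,A]$.

\begin{defi}
The spectral measure of $(u,v)$ is $\nu_{u,v}=-\frac{d^2}{d\tau^2}E(z_\tau)$.
Equivalently, it is the probability measure on $[-A,A]$ such that
\begin{equation}\label{eq:nu}
\int(\lambda-\tau)_+\,d\nu_{u,v}(\lambda)=E(v)-E(z_\tau)\qquad\text{for all }\tau\in\R.
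\end{equation}
\end{defi}

Taking $\tau=-A$ shows that $\nu_{u,v}$ has mean $E(v)-E(u)$. Since
$P(v+\tau,u)=z_{-\tau}+\tau$, the measure $\nu_{v,u}$ is the image of $\nu_{u,v}$ under
$\lambda\mapsto-\lambda$.

For a compactly supported probability measure $\mu$ on $\R$, write
$T_\mu(\tau)=\int(\lambda-\tau)_+\,d\mu$. As $T_\mu''=\mu$, measures $\mu_j$ on a fixed
compact interval converge weakly to $\mu$ as soon as $T_{\mu_j}\to T_\mu$ pointwise.

\begin{lem}\label{lem:cont}
Let $\e_j\downarrow0$, and let $u_j,v_j\in\B_{\omega_{\e_j}}$ decrease to
$u,v\in\B_\omega$. Then the measures $\nu_{u_j,v_j}$, computed with $\omega_{\e_j}$, are
supported in a fixed compact interval and converge weakly to $\nu_{u,v}$.
\end{lem}

\begin{proof}
The functions $u_j,v_j$ are uniformly bounded. The envelopes
$P_{\omega_{\e_j}}(u_j+\tau,v_j)\ge z_\tau$ decrease to an $\omega$-psh function below
$u+\tau$ and $v$, which must be $z_\tau$. Apply (P3) to \eqref{eq:nu}.
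\end{proof}

\begin{lem}\label{lem:tail}
For all $\tau\in\R$,
\[
\nu_{u,v}(\lambda>\tau)\le\MA(z_\tau)(z_\tau<v)\le\MA(z_\tau)(z_\tau=u+\tau)
\le\nu_{u,v}(\lambda\ge\tau).
\]
\end{lem}

\begin{proof}
The middle inequality is (P4). By \eqref{eq:nu}, the outer terms are the right and left
derivatives of $E(z_\tau)$. Let $\delta>0$. The function $z_{\tau+\delta}-z_\tau$ is at
most $\delta$ and vanishes where $z_\tau=v$. The function $z_\tau-z_{\tau-\delta}$ is
non-negative, and at least $\delta$ where $z_\tau=u+\tau$. So (P2) gives
\begin{align*}
E(z_{\tau+\delta})-E(z_\tau)&\le\delta\,\MA(z_\tau)(z_\tau<v),\\
E(z_\tau)-E(z_{\tau-\delta})&\ge\delta\,\MA(z_\tau)(z_\tau=u+\tau).\qedhere
\end{align*}
\end{proof}

\section{Lengths and velocities}\label{sec:length}

\subsection{The K\"ahler case}

In this subsection $\omega$ is K\"ahler. The {\it velocity distribution} of a smooth
path $\gamma$ in $\HH_\omega$ is the probability measure $\sigma_\gamma$ on $\R$ given by
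\[
\int\chi\,d\sigma_\gamma=\int_0^1\!\!\int_X\chi(\dot\gamma_t)\,\MA(\gamma_t)\,dt,
\qquad\chi\in C^0(\R).
\]
Its mean is $E(\gamma_1)-E(\gamma_0)$.

\begin{lem}\label{lem:paths}
Let $\gamma$ be a smooth path in $\HH_\omega$ and let $\tau\in\R$.
\begin{itemize}
\item[(i)] One has $T_{\sigma_\gamma}(\tau)\ge E(\gamma_1)-E(P(\gamma_0+\tau,\gamma_1))$.
\item[(ii)] If $\gamma$ is a subgeodesic, then
$T_{\sigma_\gamma}(\tau)\le E(\gamma_1)-E\big(\inf_t\,[\gamma_t+(1-t)\tau]\big)$.
\end{itemize}
\end{lem}

\begin{proof}
Replacing $\gamma_t$ by $\gamma_t+(1-t)\tau$, we may assume that $\tau=0$.

(i) Let $w_t=P(\gamma_0,\gamma_t)$. The function $F(t)=E(\gamma_t)-E(w_t)$ is Lipschitz
and $F(0)=0$. By (P1), the measure $\mu_t=\one_{\{w_t=\gamma_t\}}\MA(w_t)$ is at most
$\MA(\gamma_t)$. Let $s<t$. On $\{w_t=\gamma_t\}$ we have $w_t-w_s\ge\gamma_t-\gamma_s$.
At $\MA(w_t)$-almost every other point, $w_t=\gamma_0\ge w_s$ by (P4). Hence, by (P2),
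\[
E(w_t)-E(w_s)\ge\int_X(w_t-w_s)\,\MA(w_t)\ge\int_X(\gamma_t-\gamma_s)\,d\mu_t .
\]
Dividing by $t-s$ and letting $s\uparrow t$, we find for almost every $t$
\[
F'(t)\le\int_X\dot\gamma_t\,\big(\MA(\gamma_t)-\mu_t\big)
\le\int_X(\dot\gamma_t)_+\,\MA(\gamma_t).
\]
Integration in $t$ gives (i).

(ii) The functions $m_t=\inf_{t\le r\le1}\gamma_r$ are $\omega$-psh by Kiselman's
principle, and they increase with $t$. By convexity, $m_t=\gamma_t$ on the open set
$\{\dot\gamma_t>0\}$. For $s<t$ we have $m_s\le\gamma_s$, so
\[
E(m_t)-E(m_s)\ge\int_X(m_t-m_s)\,\MA(m_t)
\ge\int_{\{\dot\gamma_t>0\}}(\gamma_t-\gamma_s)\,\MA(\gamma_t).
\]
Thus the increasing function $E(m_t)$ has derivative at least
$\int_X(\dot\gamma_t)_+\MA(\gamma_t)$ almost everywhere, and
$E(m_1)-E(m_0)\ge T_{\sigma_\gamma}(0)$.
\end{proof}

\begin{thm}\label{thm:kahler}
If $\omega$ is K\"ahler and $u,v\in\HH_\omega$, the path length distance satisfies
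\[
d_p(u,v)^p=\int|\lambda|^p\,d\nu_{u,v}.
\]
\end{thm}

\begin{proof}
Write $\nu=\nu_{u,v}$, and let $\gamma$ be a smooth path from $u$ to $v$. The measures
$\nu$ and $\sigma_\gamma$ have the same mean, and $T_\nu\le T_{\sigma_\gamma}$ by Lemma
\ref{lem:paths}(i). On a compact interval, $|\lambda|^p$ is a uniform limit of sums of
an affine function and positive multiples of functions $(\lambda-\tau)_+$. Therefore
\[
\int|\lambda|^p\,d\nu\le\int|\lambda|^p\,d\sigma_\gamma=\int_0^1|\dot\gamma_t|_p^p\,dt .
\]
Given $\delta>0$, choose a smooth function $\rho$ with
$|\dot\gamma_t|_p<\rho(t)<|\dot\gamma_t|_p+\delta$. Reparametrized proportionally to
$\int_0^t\rho$, the path has speed at most $\ell_p(\gamma)+\delta$. Applying the
inequality to the new path, we obtain $\int|\lambda|^p\,d\nu\le d_p(u,v)^p$.

For the converse, assume that $A=\|u-v\|_\infty>0$, and fix $\delta>0$ and a subdivision
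$-A=\tau_0<\dots<\tau_N=A$ of mesh at most $\delta$. By (P5) and Dini's lemma, there are
$f_j\in\HH_\omega$ such that
\[
z_{\tau_j}\le f_j\le\min(u+\tau_j,v)+\delta .
\]
Choose $k>0$ with $k^{-1}\log(N+1)\le\delta$, and set
\[
\gamma_t=\frac1k\log\sum_{j=0}^Ne^{k(f_j-(1-t)\tau_j)} .
\]
The function $\log\sum e^{x_j}$ is convex and increasing, and commutes with the addition
of constants. So $\gamma$ is a smooth subgeodesic, and $\omega_{\gamma_t}$ dominates a
pointwise convex combination of the K\"ahler forms $\omega_{f_j}$. Thus
$\gamma_t\in\HH_\omega$. Moreover $|\dot\gamma_t|\le A$, and $\gamma_t$ exceeds
$\max_j(f_j-(1-t)\tau_j)$ by an amount between $0$ and $\delta$. Since $z_{-A}=u-A$ and
$z_A=v$, it follows that
\[
u\le\gamma_0\le u+2\delta,\qquad v\le\gamma_1\le v+2\delta .
\]
For $\tau\in[-A,A]$, pick $\tau_j\in[\tau,\tau+\delta]$. Then
$\gamma_t+(1-t)\tau\ge z_{\tau_j}-\delta\ge z_\tau-\delta$ for all $t$. The two parts of
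Lemma \ref{lem:paths} now give
\[
T_\nu(\tau)-2\delta\le T_{\sigma_\gamma}(\tau)\le T_\nu(\tau)+3\delta .
\]
Both measures are supported in $[-A,A]$, so this holds for all $\tau\in\R$, and
$\sigma_\gamma\to\nu$ weakly as $\delta\to0$. Finally, the affine segments from $u$ to
$\gamma_0$ and from $\gamma_1$ to $v$ have length at most $2\delta$ each. By H\"older's
inequality,
\[
d_p(u,v)\le4\delta+\Big(\int|\lambda|^p\,d\sigma_\gamma\Big)^{1/p}
\longrightarrow\Big(\int|\lambda|^p\,d\nu\Big)^{1/p}.\qedhere
\]
\end{proof}

\subsection{The initial velocity of a geodesic}

We return to a semi-positive and big form $\omega$.

\begin{lem}\label{lem:contact}
Let $w\le u$ belong to $\B_\omega$, with $u$ smooth, and let $Z=\{w=u\}$. Then
$\one_Z\MA(w)=\one_Z\MA(u)$.
\end{lem}

\begin{proof}
By (P1), it is enough to show that $\MA(w)\ge\one_Z\MA(u)$. This is a local statement,
so we add a potential of $\omega$ and assume that $u,w$ are psh in a ball of $\C^n$. Let
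$f=u-w\ge0$, and denote by $M(x,r)$ the mean of $f$ on $B(x,r)$. Taylor's formula for
$u$ and the sub-mean value inequality for $w$ give $M(z,r)\le Cr^2$ for $z\in Z$, with
$C$ locally uniform.

Let $x$ be a Lebesgue density point of $Z$, and let $0<\eta<1$. If $r$ is small, every
point of $B(x,r)$ is within distance $\eta r$ of $Z$. Hence $B(x,r)$ is covered by
$O(\eta^{-2n})$ balls of radius $2\eta r$ centred on $Z$, and $M(x,r)\le C'\eta^2r^2$
with $C'$ independent of $\eta$. This shows that $M(x,r)=o(r^2)$. If $\rho_r$ is a
standard radial mollifier, then
\[
|D^2(f*\rho_r)(x)|\le C''r^{-2}M(x,r)\longrightarrow0 .
\]
So the smooth psh functions $w_r=w*\rho_r$, which decrease to $w$ as $r\downarrow0$,
satisfy $dd^cw_r\to dd^cu$ at almost every point of $Z$. By (P3) and Fatou's lemma, for
every test function $\chi\ge0$,
\[
\int\chi\,(dd^cw)^n=\lim_{r\to0}\int\chi\,(dd^cw_r)^n\ge\int_Z\chi\,(dd^cu)^n.\qedhere
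\]
\end{proof}

\begin{prop}\label{prop:law}
Let $(u_t)$ be the Mabuchi geodesic joining $u,v\in\B_\omega$. If $u$ is smooth, then
$\nu_{u,v}$ is the image of $\MA(u)$ under $\dot u_0$.
\end{prop}

\begin{proof}
By \eqref{eq:level} and Lemma \ref{lem:contact},
\[
\MA(u)(\dot u_0\ge\tau)=\MA(u)(z_\tau=u+\tau)=\MA(z_\tau)(z_\tau=u+\tau).
\]
By Lemma \ref{lem:tail}, this equals $\nu_{u,v}(\lambda\ge\tau)$ for all but countably
many $\tau$.
\end{proof}

\subsection{Proof of Theorem A}

Let $u_0,u_1\in\HH_\omega$. They belong to every $\HH_{\omega_\e}$. Theorem
\ref{thm:kahler} and Lemma \ref{lem:cont} show that
\[
\lim_{\e\to0}d_{p,\e}(u_0,u_1)^p=\int|\lambda|^p\,d\nu_{u_0,u_1},
\]
and the right-hand side does not involve $\omega_X$. Proposition \ref{prop:law}, applied
to the geodesic and to its reverse, identifies it with $\int_X|\dot u_0|^p\MA(u_0)$ and
with $\int_X|\dot u_1|^p\MA(u_1)$.

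Symmetry and the triangle inequality are inherited from $d_{p,\e}$. If $d_p(u_0,u_1)=0$,
then $\dot u_0=0$ Lebesgue almost everywhere, because $\omega_{u_0}>0$ almost
everywhere. By convexity in $t$ and continuity of $u_0,u_1$, we get $u_1\ge u_0$.
Exchanging the two potentials gives $u_0=u_1$. \qed

\smallskip

When $\omega=\pi^*\omega_Y$, normality of $Y$ gives
$\PSH(X,\omega)=\pi^*\PSH(Y,\omega_Y)$, and our measures do not charge the exceptional
set. Energies, envelopes and geodesics can therefore be computed on $Y$. In particular,
$d_p$ does not depend on the resolution.

\section{Comparison of $d_p$ and $I_p$}\label{sec:compare}

For all $u,v\in\B_\omega$ we now set
\[
d_p(u,v)=\Big(\int|\lambda|^p\,d\nu_{u,v}\Big)^{1/p}.
\]
By Section \ref{sec:length}, this extends the previous definitions. It is symmetric, and
the triangle inequality follows from Theorem \ref{thm:kahler} by (P5) and Lemma
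\ref{lem:cont}. We write $\|\cdot\|_u$ for the norm of $L^p(\MA(u))$, and put
$K=3\cdot2^{n/p}$.

\begin{thm}\label{thm:compare}
For $u,v\in\B_\omega$,
\begin{align}
d_p(u,v)^p&\le\|(v-u)_+\|_u^p+\|(u-v)_+\|_v^p,\label{eq:upper}\\
\|u-v\|_u&\le K\,d_p(u,v).\label{eq:lower}
\end{align}
In particular $2^{-1/p}d_p\le I_p\le Kd_p$ on $\B_\omega$.
\end{thm}

\begin{proof}
Let $\nu=\nu_{u,v}$ and $\tau>0$. By Lemma \ref{lem:tail} and (P1),
\[
\nu(\lambda>\tau)\le\MA(u)(z_\tau=u+\tau)\le\MA(u)(v-u\ge\tau).
\]
Symmetrically, $\nu(\lambda<-\tau)\le\MA(v)(u-v\ge\tau)$. Integrating against
$p\tau^{p-1}d\tau$ gives \eqref{eq:upper}. In the same way, \eqref{eq:lower} will follow
from
\begin{equation}\label{eq:weak}
\MA(u)(|u-v|>3\tau)\le\nu(\lambda\le-\tau)+2^n\,\nu(\lambda\ge\tau).
\end{equation}

Set $a=P(u+\tau,v)$, $b=P(u,v+\tau)$ and $m=(v+b-\tau)/2$. Note that $m\le v$. By (P1),
$\MA(u)-\one_{\{b=u\}}\MA(b)$ is a positive measure. Its mass is $\MA(b)(b<u)$, which is
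at most $\nu(\lambda\le-\tau)$ by Lemma \ref{lem:tail} for the pair $(v,u)$. It remains
to bound the $\MA(b)$-measure of
\[
S=\{b=u\}\cap\{|u-v|>3\tau\}.
\]
On $S$ we have $u\le v+\tau$, hence $v>u+3\tau$, hence $m>u+\tau\ge a$. The comparison
principle and Lemma \ref{lem:tail} yield
\[
2^{-n}\MA(b)(S)\le\MA(m)(a<m)\le\MA(a)(a<m)\le\MA(a)(a<v)\le\nu(\lambda\ge\tau).\qedhere
\]
\end{proof}

\section{The metric space of finite energy potentials}\label{sec:complete}

\subsection{Finite energy classes}

For $u\in\PSH(X,\omega)$, put $u^{(k)}=\max(u,-k)$. The measure $\MA(u)$ is the
increasing limit of $\one_{\{u>-k\}}\MA(u^{(k)})$, and it agrees with $\MA(u^{(k)})$ on
$\{u>-k\}$. The class $\E^p=\E^p(X,\omega)$ consists of those $u$ for which $\MA(u)$ has
mass $1$ and $\|u\|_u<\infty$. We recall three facts from \cite{GZ07,BEGZ10}; for the
second one see also \cite[Proposition 2.4]{DDL18a}.
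\begin{itemize}
\item The comparison principle holds in $\E^p$.
\item The domination principle holds: if $u,v\in\E^p$ and $v\le u$ almost everywhere for
$\MA(u)$, then $v\le u$.
\item If $u_j\in\B_\omega$ is a decreasing sequence and $\|u_j\|_{u_j}$ is bounded, then
$\lim u_j\in\E^p$.
\end{itemize}
By \eqref{eq:lower}, the last hypothesis holds whenever $d_p(0,u_j)$ is bounded.

\begin{prop}\label{prop:extend}
Let $u_j,v_j\in\B_\omega$ decrease to $u,v\in\E^p$. Then
$d_p(u,v):=\lim d_p(u_j,v_j)$ exists and depends only on $u$ and $v$. This defines a
distance on $\E^p$, for which $d_p(u_j,u)\to0$ and $2^{-1/p}d_p\le I_p\le Kd_p$.
\end{prop}

\begin{proof}
We begin with the argument behind the fundamental inequality of \cite{GZ07}. Let
$a,b\in\B_\omega$ satisfy $u\le b\le a$, and let $m=(a+b)/2$. For $\tau>0$,
\[
\{a-b>2\tau\}\subset\{u<m-\tau\}\subset\{a-u>\tau\}.
\]
Since $\MA(b)\le2^n\MA(m)$, the comparison principle gives
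$\MA(b)(a-b>2\tau)\le2^n\MA(u)(a-u>\tau)$. Together with \eqref{eq:upper}, this shows
that
\[
d_p(a,b)\le\|a-b\|_b\le2^{1+n/p}\,\|a-u\|_u .
\]
Now $\|u_j-u\|_u\to0$ by dominated convergence, so $(u_j)$ is a Cauchy sequence. If
$(u_j')$ also decreases to $u$, comparing both sequences with $\max(u_j,u_j')$ shows that
$d_p(u_j,u_j')\to0$. So $d_p$ is a well defined semi-distance on $\E^p$, and
$d_p(u_j,u)\to0$.

Next, $|u^{(k)}-v^{(k)}|$ increases to $|u-v|$ outside a pluripolar set. The measures
$\MA(u^{(k)})$ and $\MA(u)$ agree on $\{u>-k\}$, so they give the same mass to
$\{u\le-k\}$. This mass is $o(k^{-p})$, and $|u^{(k)}-v^{(k)}|=O(k)$. Hence
$\|u^{(k)}-v^{(k)}\|_{u^{(k)}}\to\|u-v\|_u$, and so $I_p(u^{(k)},v^{(k)})\to I_p(u,v)$.
The comparison between $d_p$ and $I_p$ therefore extends to $\E^p$. Finally, if
$d_p(u,v)=0$, then $I_p(u,v)=0$, and $u=v$ by the domination principle.
\end{proof}

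\subsection{Completeness}

\begin{prop}\label{prop:complete}
The metric space $(\E^p,d_p)$ is complete.
\end{prop}

\begin{proof}
As $\B_\omega$ is dense, it suffices to find a limit for a sequence
$(u_j)_{j\ge1}$ in $\B_\omega$ with $d_p(u_j,u_{j+1})\le(2K)^{-j}$. For $j\le k$, set
\[
M_{j,k}=\max(u_j,\dots,u_k),\qquad a_{j,k}=\|M_{j,k}-u_j\|_{u_j}.
\]
By \eqref{eq:upper}, $d_p(u_j,M_{j,k})\le a_{j,k}$. If $j<k$, then
$M_{j,k}-u_j=(M_{j+1,k}-u_j)_+$, so \eqref{eq:lower} gives
\[
a_{j,k}\le K\,d_p(u_j,M_{j+1,k})\le K\big((2K)^{-j}+a_{j+1,k}\big).
\]
Since $a_{k,k}=0$, descending induction on $j$ yields $a_{j,k}\le(2K)^{1-j}$.

In particular $d_p(0,M_{1,k})$ is bounded, and so is $\|M_{1,k}\|_0$ by
\eqref{eq:lower}. The standard estimate $\sup_Xw\le\int_Xw\,\MA(0)+C$ for
$w\in\PSH(X,\omega)$ shows that the $u_k$ are uniformly bounded above. Thus
$v_j=(\sup_{k\ge j}u_k)^*$ lies in $\B_\omega$, and it equals $\lim_kM_{j,k}$ outside a
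pluripolar set \cite{BT82}. By \eqref{eq:upper} and monotone convergence,
\[
d_p(u_j,v_j)\le\|v_j-u_j\|_{u_j}\le(2K)^{1-j}.
\]
The sequence $(v_j)$ is decreasing and $d_p(0,v_j)$ is bounded, so its limit $u$ lies in
$\E^p$. By Proposition \ref{prop:extend}, $d_p(v_j,u)\to0$, and hence $d_p(u_j,u)\to0$.
\end{proof}

\subsection{Finite energy geodesics}

For $u,v\in\E^p$, the Mabuchi geodesic $(u_t)$ is defined as the decreasing limit of the
geodesics joining $u^{(k)}$ to $v^{(k)}$.

\begin{prop}\label{prop:geod}
The path $(u_t)$ lies in $\E^p$, and $d_p(u_s,u_t)=|t-s|\,d_p(u,v)$ for all
$s,t\in[0,1]$.
\end{prop}

\begin{proof}
Assume first that $u,v\in\B_\omega$. We claim that $d_p(u,u_t)=t\,d_p(u,v)$. If $u$ is
smooth, this follows from Proposition \ref{prop:law}, because the geodesic from $u$ to
$u_t$ has initial velocity $t\dot u_0$. In general, take $u^j\in\HH_{\omega_{1/j}}$
decreasing to $u$, and let $(u^j_t)$ be the $\omega_{1/j}$-geodesic from $u^j$ to $v$.
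These paths decrease to an $\omega$-subgeodesic lying between $u_t$ and $(1-t)u+tv$,
which must be $(u_t)$. The claim then follows from Lemma \ref{lem:cont}. Applying it to
the geodesic from $u_t$ back to $u$, we get for $s<t$
\[
d_p(u_t,u_s)=\frac{t-s}t\,d_p(u_t,u)=(t-s)\,d_p(u,v).
\]

Now let $u,v\in\E^p$, and let $u_{t,k}$ be the geodesic from $u^{(k)}$ to $v^{(k)}$. By
the bounded case, $d_p(0,u_{t,k})\le d_p(0,u^{(k)})+d_p(u^{(k)},v^{(k)})$, which is
bounded in $k$. So $u_t\in\E^p$, and the formula passes to the limit by Proposition
\ref{prop:extend}.
\end{proof}

\begin{proof}[Proof of Theorem B]
The first assertion is contained in Propositions \ref{prop:extend},
\ref{prop:complete} and \ref{prop:geod}. If $Y$ is a normal projective variety and
$\omega_Y$ is a Hodge form, then every $\omega_Y$-psh function is the limit of a
decreasing sequence in $\HH_{\omega_Y}$ \cite[Corollary C]{CGZ13}. By Proposition
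\ref{prop:extend}, $\pi^*\HH_{\omega_Y}$ is therefore dense in the complete space
$(\E^p,d_p)$.
\end{proof}

\end{document}
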